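\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,paralist,hyperref}

\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}
\pagestyle{plain}

\title{Good Quotients from Pairs of Points\\{\tiny Saturated Neighborhoods and Observable Subgroups}}
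\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short topological proof of the two-point criterion for the existence of a good quotient, which applies to every quasi-compact algebraic stack. We also shorten the proof of the characterization of observable subgroup schemes.
\end{abstract}
\maketitle

\section{Introduction}

The existence of a good quotient is not a local question: the projective line has no good quotient by $\GG_m$, although both of its standard charts do. Bia\l ynicki-Birula and \'Swi\k{e}cicka found that, for reductive groups, it suffices to have a good quotient around every \emph{pair} of points \cite[Thm.~C]{BBS}. Alper and Easton pointed out that the argument appears to need a constructibility statement which it does not verify. They proved that statement for connected groups, using \'etale slices, Sumihiro's theorem and normalization, and obtained the criterion in that case \cite[Thm.~1.4]{AE}. They expected a stronger version to hold.

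The aim of this note is to prove the criterion without any of these tools. The required saturated neighborhoods are given by an explicit formula, which makes it evident that they are open. After recalling the standard properties of quotients in Section~\ref{section-goods}, we carry this out in Section~\ref{section-existence} and obtain:

\begin{thm}\label{theorem-stack}
Let $\cX$ be a quasi-compact algebraic stack. If any two points of $\cX$ lie in an open substack having a good moduli space, then $\cX$ has a good moduli space.
\end{thm}

The same argument gives:

\begin{thm}\label{theorem-group}
Let $G\to S$ be a flat, finitely presented, affine group scheme acting on a quasi-compact algebraic space $X$. Suppose any two points of $X$ lie in an invariant open subspace $U$ having a good quotient $U\to Y_U$. Then $X$ has a good quotient in each of the following cases:
\begin{enumeratei}
\item each $[U/G]\to Y_U$ is a good moduli space;
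\item $G$ is geometrically reductive (for instance, reductive or linearly reductive);
\item $S$ and each $Y_U$ are schemes.
\end{enumeratei}
\end{thm}

\noindent The group need not be connected, and in (i) and (iii) it need not be reductive. The proof of \cite[Thm.~1.4]{AE} takes $X$ to be of finite type over an algebraically closed field and treats good quotients as good moduli spaces (see \cite[Lems.~6.13 and 6.15]{AE}), so case (i) contains the theorem proved there. These two conventions are not repeated in the statement of \cite[Thm.~1.4]{AE}, and neither can simply be dropped. We show in Section~\ref{section-examples} that the statement is false without quasi-compactness, and that it is false for non-reductive groups if arbitrary good quotients in algebraic spaces are allowed.

The plan of finding saturated neighborhoods and gluing their quotients comes from \cite{BBS} and \cite{AE}. A finite cover by opens which all contain a given point also appears in the proof of \cite[Lem.~6.15]{AE}, where it serves to check stability under specialization. What we add is that the \emph{intersection} of such a cover yields the neighborhood directly (Proposition~\ref{proposition-neighborhood}). Unlike \cite{AE}, or an argument through the general existence criteria of \cite{AHLH}, our proof needs no local structure theorem.

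Section~\ref{section-observable} turns to the other result of \cite{AE} with a long proof. This is \cite[Thm.~1.3]{AE}, which extends a theorem of Bia\l ynicki-Birula, Hochschild and Mostow \cite{BHM} to an arbitrary base:

\begin{thm}\label{theorem-observable}
Let $H\subseteq G$ be flat, finitely presented, quasi-affine group schemes over $S$. The following conditions are equivalent:
\begin{enumeratei}
\item $H$ is observable, that is, each quasi-coherent $\oh_S[H]$-module is a quotient of a quasi-coherent $\oh_S[G]$-module;
\item $\operatorname{Ind}_H^G\cF\to\cF$ is surjective for all quasi-coherent $\oh_S[H]$-modules $\cF$;
\item $BH\to BG$ is quasi-affine;
\item $G/H\to S$ is quasi-affine.
\end{enumeratei}
For noetherian $S$, one may add:
\begin{enumeratei}\setcounter{enumi}{4}
\item each coherent $\oh_S[H]$-module is a quotient of a coherent $\oh_S[G]$-module;
\item the map in {\upshape (ii)} is surjective for all coherent $\cF$.
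\end{enumeratei}
\end{thm}

\noindent Behind this theorem is a criterion for an algebraic space to be quasi-affine. Its proofs in \cite[Prop.~5.1]{AE} and, in greater generality, \cite[\S3]{Gross} use the existence of a finite cover by a scheme \cite[Thm.~B]{Rydh}. We use field-valued points instead.

\subsection*{Notation}
Everything lies over a quasi-separated algebraic space $S$. As in \cite{AE}, the diagonals of all spaces and stacks are quasi-compact and separated. We identify an open substack of $\cX$ with the corresponding open subset of $|\cX|$. If $\cX$ is quasi-compact, then $|\cX|$ is a quasi-compact $T_0$ space, so each of its nonempty closed subsets contains a closed point. For a field $K$ over $S$, we write $\cX_K=\cX\times_S\Spec K$.

If $Y$ is an algebraic space, the pullback of a point $\Spec K\to Y$ to an affine \'etale chart is quasi-compact and \'etale over $K$, hence finite over $K$. Consequently $\Spec K\to Y$ is an affine morphism, and a rational point of an algebraic space over $K$ is closed.

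\section{Good quotients and good moduli spaces}\label{section-goods}

\begin{defn}[cf.\ {\cite[Def.~1.5]{Seshadri}, \cite[Def.~3.1]{AE}}]
An invariant morphism $\pi\colon X\to Y$ of algebraic spaces is a \emph{good quotient} if it is affine and surjective, $\oh_Y=(\pi_*\oh_X)^G$, and after any base change $Y'\to Y$, closed invariant subspaces have closed images and disjoint ones have disjoint images.
\end{defn}

\begin{defn}[{\cite[Def.~4.1]{good}}]
A quasi-compact morphism $\pi\colon\cX\to Y$ to an algebraic space is a \emph{good moduli space} if $\pi_*$ is exact on quasi-coherent sheaves and $\oh_Y=\pi_*\oh_{\cX}$.
\end{defn}

To treat all cases together, we use the word \emph{quotient} for the following morphisms $\pi\colon\cU\to Y$, where $\cU\subseteq\cX$ is open. For Theorem~\ref{theorem-stack}, a quotient is a good moduli space. For Theorem~\ref{theorem-group}, we put $\cX=[X/G]$ and fix one of the three cases; a quotient is then a morphism $[U/G]\to Y$ induced by a good quotient of the kind allowed in that case. We need three standard facts.

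\begin{enumerate}
\item[(Q1)] A quotient is quasi-compact and surjective. After any base change $Y'\to Y$, it takes closed sets to closed sets, and disjoint closed sets to disjoint sets.
\item[(Q2)] Being a quotient is Zariski-local on $Y$.
\item[(Q3)] Two quotients of the same $\cU$ differ by a unique isomorphism of their targets.
\end{enumerate}

Property (Q2) is clear from the definitions. Property (Q1) is part of the definition of a good quotient; for good moduli spaces it is \cite[Prop.~4.7(i) and Thm.~4.16(i)--(iii)]{good}. Property (Q3) is the usual uniqueness statement, on which the gluing in \cite{AE} also rests. A good quotient which is a scheme is universal for invariant maps to schemes \cite[Ch.~0, \S2]{GIT}. A good moduli space is universal for maps to algebraic spaces, by \cite[Thm.~6.6]{good} in the locally noetherian case and \cite[Thm.~3.12]{AHR} in general. The latter theorem holds for adequate moduli spaces, and so also covers good quotients by geometrically reductive groups \cite[Thm.~9.1.4]{adequate}.

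\section{Existence of quotients}\label{section-existence}

We use the following form of the notion of saturation in \cite[Def.~6.8]{AE}.

\begin{defn}
For each $x\in|\cX|$, fix a representative $\Spec K\to\cX$. It determines a rational point $x_K$ of $\cX_K$. Let $C(x)\subseteq|\cX|$ be the image of the closure of $x_K$ in $|\cX_K|$. An open substack $\cV\subseteq\cX$ is \emph{saturated} if $C(v)\subseteq\cV$ for all $v\in\cV$.
\end{defn}

One should think of $C(x)$ as an orbit closure. We have $x\in C(x)\subseteq\overline{\{x\}}$, and a finite intersection of saturated opens is saturated.

\begin{lem}\label{lemma-orbit}
Let $\pi\colon\cU\to Y$ be a quotient and let $u\in\cU$.
\begin{enumeratei}
\item $\pi$ is constant on $C(u)\cap\cU$.
\item If an open $\cW\subseteq\cU$ contains $C(u)$, then $\pi(u)\notin\pi(\cU\setminus\cW)$.
\end{enumeratei}
In particular, a saturated open $\cV$ of $\cX$ contained in $\cU$ is the preimage of the open subspace $Y\setminus\pi(\cU\setminus\cV)$, so $\pi$ restricts to a quotient of $\cV$.
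\end{lem}

\begin{proof}
The closure $C$ of $u_K$ in $|\cU_K|$ maps onto $C(u)\cap\cU$. The point $\pi_K(u_K)$ of $Y_K$ is rational, hence closed, so its fiber contains $C$. This gives (i). In (ii), the closed sets $C$ and $\cU_K\setminus\cW_K$ are disjoint, so $\pi_K(u_K)\notin\pi_K(\cU_K\setminus\cW_K)$ by (Q1). Since set-theoretic images commute with base change, $\pi(u)\notin\pi(\cU\setminus\cW)$. For the last assertion, apply (ii) with $\cW=\cV$ to every $u\in\cV$.
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{proposition-neighborhood}
Suppose $\cX$ is covered by open substacks $\cU_1,\dots,\cU_n$ with quotients $\pi_i\colon\cU_i\to Y_i$, and put $\cW=\cU_1\cap\dots\cap\cU_n$. Then
\[
\cV=\{\,w\in\cW \mid \pi_i(w)\notin\pi_i(\cU_i\setminus\cW)\text{ for } i=1,\dots,n\,\}
\]
is open and saturated, and contains each closed point of $\cX$ lying in $\cW$.
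\end{prop}

\begin{proof}
The sets $\pi_i(\cU_i\setminus\cW)$ are closed, so $\cV$ is open. If $x\in\cW$ is closed in $\cX$, then $C(x)=\{x\}$, so $x\in\cV$ by Lemma~\ref{lemma-orbit}(ii).

Let $v\in\cV$ and $y\in C(v)$. For every $i$ such that $y\in\cU_i$, Lemma~\ref{lemma-orbit}(i) gives
\[
\pi_i(y)=\pi_i(v)\notin\pi_i(\cU_i\setminus\cW).
\]
There is at least one such $i$, and for it the display forces $y\in\cW$. But then the display holds for all $i$, which says that $y\in\cV$.
\end{proof}

It remains only to glue.

\begin{proof}[Proof of Theorems \ref{theorem-stack} and \ref{theorem-group}]
Let $x$ be a closed point of $\cX$. By hypothesis, the opens which contain $x$ and have a quotient cover $\cX$. Applying Proposition~\ref{proposition-neighborhood} to a finite subcover gives a saturated open neighborhood $\cV_x$ of $x$, which has a quotient $\pi_x\colon\cV_x\to Y_x$ by Lemma~\ref{lemma-orbit}. The $\cV_x$ cover $\cX$, because their union contains every closed point.

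Each $\cV_x\cap\cV_{x'}$ is saturated. By Lemma~\ref{lemma-orbit}, it is the preimage of an open subspace of $Y_x$ and also of an open subspace of $Y_{x'}$, and both are quotients of it. By (Q3) they are uniquely isomorphic. Uniqueness on the triple intersections gives the cocycle condition. The $\pi_x$ therefore glue to a morphism $\pi\colon\cX\to Y=\bigcup Y_x$ with $\pi^{-1}(Y_x)=\cV_x$. Since $\pi$ is quasi-compact and surjective and $\cX$ is quasi-separated, $Y$ is quasi-separated. By (Q2), $\pi$ is a quotient.
\end{proof}

\begin{remark}
The other existence theorem of \cite{AE}, Theorem~1.1 there, already has a short proof. For completeness we recall Mumford's argument \cite[Ch.~1, \S2]{GIT}, which gives it without stacks. The assertion is that if $G$ is linearly reductive and $f\colon X\to Z$ is invariant and affine, then $X\to\Spec_Z(f_*\oh_X)^G$ is a good quotient. \'Etale-locally on $Z$, this map is $\Spec B\to\Spec A$ with $A=B^G$. Exactness of invariants, applied to a free presentation, gives $(B\otimes_AM)^G=M$ for every $A$-module $M$. Thus the situation is stable under base change, and taking residue fields for $M$ gives surjectivity. For invariant ideals $I$ and $J$, exactness gives $(B/I)^G=A/I^G$ and $(I+J)^G=I^G+J^G$. By the first equality and surjectivity, $V(I)$ has image $V(I^G)$. By the second, disjoint closed invariant subschemes have disjoint images.
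\end{remark}

\section{Necessity of the hypotheses}\label{section-examples}

Nothing in this section is used in the proofs of the theorems. In each example, a connected affine algebraic group acts on a separated scheme over $\CC$, any two points lie in an invariant open with a good quotient, and the scheme itself has no good quotient.

\begin{example}[Quasi-compactness is needed]
Let $X_n\subseteq\bA^3$ be the surface $ab=(t-1)\cdots(t-n)$, with $\GG_m$ acting on $(a,b,t)$ with weights $(1,-1,0)$. It has the good quotient $t\colon X_n\to\bA^1$. The map $(a,b,t)\mapsto(a,(t-n)b,t)$ identifies $X_{n-1}$ with $X_n\setminus\{a=0,\ t=n\}$, as one checks on the opens $a\ne0$ and $t\ne n$. Any two points of $X=\bigcup X_n$ lie in some $X_n$.

Suppose $X$ had a good quotient, and let $V$ be the preimage of a nonempty quasi-compact open. Since $X$ is irreducible, $V$ contains the orbit $\{a\neq0,\ t=n\}$ for all large $n$. Being a union of fibers, it also contains the point $(0,0,n)\in X_n\setminus X_{n-1}$ in the closure of that orbit. This is impossible, because $V$ is quasi-compact.
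\end{example}

The second example shows that conditions (i)--(iii) cannot be deleted from Theorem~\ref{theorem-group}. It exploits the failure of (Q3). That geometric quotients need not be unique among algebraic spaces was observed by Koll\'ar \cite[\S2]{Kollar}.

\begin{example}[Some condition on the quotients is needed]
Let $D\subseteq\bA^2$ be the connected nodal curve $(u^2-1)r=0$. Let $N\subseteq\GL_2$ be the group of monomial matrices of determinant $\pm1$, acting on $D$ by $g(u,r)=((\det g)u,r)$. Put
\[
P=D\times(\bA^2\setminus0),\qquad X_0=\{(d,v,w)\in P\times\bA^2\mid \det(v,w)=r-1\}.
\]
Let $G=\GG_a\rtimes\GL_2$, where $\GL_2$ acts on $\GG_a$ by the determinant. Its subgroup $H=\GG_a\rtimes N$ acts on $X_0$ by
\[
\lambda(d,v,w)=(d,v,w+\lambda v),\qquad g(d,v,w)=(gd,gv,(\det g)gw).
\]
Let $X=G\times^HX_0$. The space $G/H=\GL_2/N$ is affine, and $X_0$ is open in the affine $H$-scheme obtained by allowing $v=0$. Hence $X$ is a quasi-affine scheme of finite type. Since $X_0\to P$ is a $\GG_a$-torsor, $[X/G]=[P/N]$.

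\emph{Pairs of points.} Any two points of $X$ avoid one of the three disjoint closed invariant sets $\{r=1\}$, $\{u^2=0\}$ and $\{u^2=1,\ r=0\}$. We check that the complement of each has a good quotient.

The locus $r\ne1$ is affine, since $v\ne0$ is automatic there. Its ring of invariants is $\oh(D_{r\ne1})^N[(v_1v_2)^2]$. The map to the spectrum of this ring is flat and of finite type, hence universally open, and each geometric fiber is a single orbit. It is therefore a good quotient. On the locus $u^2\ne0$ the action is free, because $N\cap\operatorname{SL}_2$ acts freely on $\bA^2\setminus0$. This locus is thus a $G$-torsor over an algebraic space, which is a good quotient. The third complement is the disjoint union of $\{u^2\ne1\}$ and $\{r\ne0\}$. These are nonvanishing loci of invariant functions in the first and second complements respectively, so they too have good quotients.

\emph{Nonexistence.} Suppose $X\to Q$ is an invariant affine morphism to an algebraic space, and let $q\colon P\to Q$ be the corresponding $N$-invariant map. On $M=D\times\bA^1$ define $p_\pm(d,t)=q(d,(1,\pm t))$. We claim that $p_+=p_-$.

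The equalizer $E\to M$ is a finite type monomorphism of schemes. The two maps agree on $\{t=0\}$, on $\{t\ne0\}$ and on the line $\{u=0\}$; for the last two, use the matrices $\left(\begin{smallmatrix}0&1/t\\-t&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. So all three subschemes lift to $E$. Let $\Omega$ be the intersection of $D=\{t=0\}$ with the closure of $\{t\ne0\}$ in $E$. It is closed in $D$, and the line $\{u=0\}$ shows that it is nonempty.

Let $m\in\Omega$ be a closed point and $R=\widehat{\oh}_{M,m}$. Since $R$ is henselian and $E\to M$ is a finite type monomorphism, $E\times_M\Spec R=\Spec(R/I)\sqcup E'$, where $R/I=\widehat{\oh}_{E,m}$. Inverting $t$ splits $\Spec R[1/t]$ into two open subschemes, and the first is nonempty because $m\in\Omega$. Now $R$ is $\CC[[z,t]]$ or $\CC[[z,z',t]]/(zz')$, so $\Spec R[1/t]$ is connected and $t$ is a nonzerodivisor. Hence $I=0$, and $E\to M$ is an open immersion near $m$. Thus $\Omega$ is also open in $D$. It follows that $\Omega=D$ and $E=M$, as claimed.

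By $N$-invariance, $q(d,v)$ equals $p_+(d,v_1v_2)$ where $v_1\ne0$, and $p_-(d,v_1v_2)$ where $v_2\ne0$. By the claim, $q$ factors through the affine scheme $M$. Since $X_0$ is closed in $X$, the composite $X_0\to M\to Q$ is affine. Since $M\to Q$ is separated, $X_0\to M$ is affine, so $X_0$ is an affine scheme. But its fiber over $(1,1)\in D$ is $(\bA^2\setminus0)\times\bA^1$, a contradiction.
\end{example}

\section{Observable subgroups}\label{section-observable}

The first paragraph of the next proof is a step from the proof of \cite[Prop.~5.1]{AE}. The saving comes from applying it to field-valued points. These are affine morphisms, so separatedness need not be established beforehand.

\begin{prop}\label{proposition-quasi-affine}
Let $X$ be an algebraic space of finite type over an affine scheme. If all quasi-coherent $\oh_X$-modules are globally generated, then $X$ is quasi-affine.
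\end{prop}

\begin{proof}
Let $A=\Gamma(X,\oh_X)$ and let $f\colon X\to\Spec A$ be the canonical morphism, which is of finite type. Given a quasi-coherent $\cF$, put $M=\Gamma(X,\cF)$ and let $\cN$ be the kernel of the surjection $\oh_X^{\oplus M}\to\cF$. Then $M=A^{\oplus M}/\Gamma(X,\cN)$. Since $\cN$ is globally generated, it follows that $M\otimes_A\oh_X=\oh_X^{\oplus M}/\cN=\cF$.

Apply this to $\cF=x_*\oh_{\Spec K}$, where $x\colon\Spec K\to X$ is any field-valued point. We get $K\otimes_A\oh_X=x_*\oh_{\Spec K}$. As $x$ is affine, this says that
\[
X\times_{\Spec A}\Spec K=\Spec K.
\]
Hence $f$ is unramified and universally injective. Its diagonal is then a surjective open immersion, so $f$ is a monomorphism. In particular $f$ is separated and quasi-finite, and so it is quasi-affine by Zariski's main theorem \cite[Thm.~A.2]{LMB}.
\end{proof}

The remaining steps are formal and follow \cite{AE}. Recall that $g^*g_*\cF\to\cF$ is surjective whenever $g$ is quasi-affine and $\cF$ is quasi-coherent. This is \cite[5.1.6]{EGA} for schemes, and extends to stacks by flat base change.

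\begin{proof}[Proof of Theorem \ref{theorem-observable}]
For $f\colon BH\to BG$, the functors $f^*$ and $f_*$ are restriction and induction. The base change of $f$ along the covering $S\to BG$ is $G/H\to S$, so (iv) implies (iii) by descent. By the fact just recalled, (iii) implies (ii), and clearly (ii) implies (i).

Assume (i). Let $T\to S$ be \'etale with $T$ affine, and put $X=(G/H)\times_ST$, an algebraic space of finite presentation over $T$. The morphisms $T\to S$ and $S\to BG$ are quasi-affine, the latter because $G\to S$ is. So the projection $g\colon X=BH\times_{BG}T\to BH$ is quasi-affine. Any quasi-coherent $\cF$ on $X$ is therefore a quotient of $g^*g_*\cF$, and hence, by (i), of $g^*f^*\cE$ for some quasi-coherent $\cE$ on $BG$. This last sheaf is pulled back from $T$, so it is globally generated, and so is $\cF$. By Proposition~\ref{proposition-quasi-affine}, $X$ is quasi-affine. This proves (iv).

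If $S$ is noetherian, every quasi-coherent sheaf on $BG$ or $BH$ is the filtered union of its coherent subsheaves \cite[Prop.~15.4]{LMB}. Applying this to $f_*\cF$ shows that (vi) implies (v). Applying it on $BH$ and taking direct sums shows that (v) implies (i). Finally, (vi) is a special case of (ii).
\end{proof}

\end{document}
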